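\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\sort}[1]{\Box_{#1}}
\newcommand{\nat}{{\sf nat}}
\newcommand{\boole}{{\sf boole}}
\newcommand{\unit}{{\sf unit}}
\newcommand{\lst}{{\sf list}}
\newcommand{\tru}{{\sf T}}
\newcommand{\fal}{{\sf F}}
\newcommand{\suc}{{\sf S}}
\newcommand{\nil}{{\sf nil}}
\newcommand{\cons}{{\sf cons}}
\newcommand{\lh}{{\sf lh}}
\newcommand{\get}{{\sf get}}
\newcommand{\test}{{\sf stop}}
\newcommand{\spec}{{\sf B}}
\newcommand{\rec}{{\sf rec}}
\newcommand{\corec}{{\sf corec}}
\newcommand{\abst}{{\sf abst}}
\newcommand{\red}{{\sf Red}}
\newcommand{\El}{{\sf El}}
\newcommand{\key}{{\sf key}}
\newcommand{\dum}{\Diamond}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\univ}[1]{\mathbb{S}_{#1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dn}{{\downarrow}}
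\newcommand{\nm}[1]{\ulcorner #1\urcorner}
\newcommand{\ty}[1]{\|#1\|}
\newcommand{\dle}{\sqsubseteq}
\newcommand{\dge}{\sqsupseteq}
\newcommand{\push}{\mathbin{::}}

\begin{document}

\title{Strong normalisation for applied calculi of constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the calculus of constructions with a cumulative hierarchy of
universes and untyped $\beta\eta$-conversion, extended by constants
that are defined by pattern matching and unrestricted recursion. We
build a model of all raw terms and prove that every typeable term is
strongly normalising as soon as the constants denote total objects.
As an application we obtain strong normalisation for the calculus of
inductive constructions extended, in all universes, by corecursion,
modified bar recursion, and a dependently typed form of Spector's bar
recursion which provides a computation rule for Brouwer's bar
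induction. To our knowledge, bar recursion has so far been proved
strongly normalising only in type systems that are predicative or
have no dependent types.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}
A proof assistant based on dependent types evaluates programs while it
checks proofs. Its type checker therefore relies on a normalisation
theorem, and verified checkers take such a theorem as a
hypothesis~\cite{Sozeau25}. The central example is the calculus of
inductive constructions~\cite{Paulin93}. In its present form it has an
impredicative sort, a cumulative hierarchy of universes and inductive
families, and types may be computed by recursion, even by recursion on
proofs of accessibility. Strong normalisation has been established for
many parts and variants of this calculus
\cite{Luo90,Altenkirch93,Werner94,Goguen94,Blanqui05,Barras12}.
Where these proofs admit recursion, the recursive calls have to descend
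in a wellfounded ordering. The recursions that give computational
meaning to classical choice and to Brouwer's bar induction are of a
different kind. Spector's bar recursion~\cite{Spector62} and modified
bar recursion~\cite{Berardi98,BergerOliva05} call themselves on ever
longer lists, and they terminate only because a functional inspects a
finite part of an infinite sequence.

Berger~\cite{Berger05} found a uniform way to treat such recursions.
He interprets terms in a strict domain and reduces strong normalisation
of an extended calculus to that of the underlying type system and to
the \emph{totality} of the new constants. He applies this to system $F$
with modified bar recursion and proposes to carry the method over to
other type systems. Coquand and Spiwack~\cite{CoquandSpiwack07} removed
the hypothesis on the type system (see also~\cite{Berger08}), and
treated Martin-L\"of type theory with a predicative universe and a
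program for the double negation shift. Thus the method is available for
impredicative types without dependency, and for dependent types without
impredicativity.

In this paper we establish it for the theory that has both, together
with all universes. Our main result, theorem~\ref{theo-main}, says that
\emph{every extension of the calculus of constructions with cumulative
universes by total constants is strongly normalising}. Recursive calls
are not restricted in any way, the constants may compute types, and
conversion is untyped and includes $\eta$. Totality is verified for one
group of constants at a time, so extensions that terminate for
unrelated reasons can be combined freely. In theorem~\ref{theo-bar} we
combine four such reasons: wellfoundedness, productivity, termination
of first-order rewriting, and continuity. In particular, bar induction,
whose compatibility with the type theory of Nuprl was shown
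in~\cite{Rahli19}, can be added with a computation rule to the calculus
of inductive constructions without loss of strong normalisation.

The earlier models do not extend to this setting. In~\cite{Berger05}
types live outside the domain, which is impossible once programs
compute types. In~\cite{CoquandSpiwack07} they are elements of the
domain whose meaning is generated inductively, which does not work for
an impredicative sort. Moreover, a strict model does not respect
untyped conversion, since erasing an argument may turn an undefined
value into a defined one. Set-theoretic models deal with
impredicativity by identifying all proofs~\cite{MiquelWerner03,LeeWerner11}.
But in a model for strong normalisation every type is inhabited, so
every relation looks wellfounded, and the result of a recursion on an
accessibility proof has to depend on that proof. We therefore give
each raw term three denotations:
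\begin{itemize}
\item[(a)] one in a strict domain $D$, which witnesses strong
normalisation,
\item[(b)] one in a non-strict Scott domain $E$, which is invariant
under conversion and distinguishes proofs from one another,
\item[(c)] one in a domain $U$ of inaccessible size, which is also
invariant under conversion and records the types that the term
computes.
\end{itemize}
A proposition is a predicate that does not look at (c). There are few
such predicates, and they are closed under arbitrary products. This
accounts for impredicativity. Continuity holds in (a) and (b) and fails
in (c), but a natural number carries no information in (c). This
accounts for bar recursion, even over sequences of types.

Several ingredients are borrowed. The domain $D$ and its normalisation
theorem are a variant of those in~\cite{CoquandSpiwack07}, and the
dummy element goes back to~\cite{Berger05}. The interpretation of
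untyped conversion in a very large domain, with types given by small
sets of incompatible elements, is due to Miquel~\cite{Miquel00}; such
domains occur earlier in~\cite{BerlineGrue97}. We code functions by
traces, following Aczel~\cite{Aczel99}. Attaching set-theoretic values
to elements of a simpler model is familiar from glueing
arguments~\cite{Coquand19}. What we add is the way the three components
are tied together, and the resulting theorems.

We work in ZFC with inaccessible cardinals
$\kappa_1<\kappa_2<\ldots$ and one further inaccessible $\kappa$ above
all of them. We do not claim that this assumption is optimal.

Section~\ref{sec-term} defines the calculus and introduces bar
recursion as a running example. Section~\ref{sec-strict} treats the
domain $D$, and section~\ref{sec-large} the domains $E$ and $U$ and the
semantic types. The main theorem is proved in section~\ref{sec-type}.
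Section~\ref{sec-applications} contains the totality proofs.

\section{The calculus of constructions with constructors and recursion}
\label{sec-term}
We fix countable supplies of variables, \emph{type formers} $I$,
\emph{constructors} $C$ and \emph{constants} $f$. The last three are
called \emph{symbols}, and each symbol $c$ has a fixed arity $k$. Terms
are given by
$$M,N,A,B ::= x\mid\sort{i}\mid\Pi x{:}A.B\mid\lambda x{:}A.M\mid MN
\mid c(M_1,\ldots,M_k).$$
Here $\sort0$ is the impredicative sort and $\sort1,\sort2,\ldots$ are
the predicative universes. We write $A\to B$ for a non-dependent
product.

A \emph{rewrite rule} has the form $f(L_1,\ldots,L_k)\mapsto R$. The
patterns $L_i$ are built from variables and constructors, no variable
occurs twice on the left, and every free variable of $R$ occurs on the
left. A \emph{declaration} has the form $c(\Delta):T$, where
$\Delta=x_1{:}A_1,\ldots,x_k{:}A_k$ and each of $A_1,\ldots,A_k,T$ has
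its free variables among the $x_i$ listed before it. A \emph{signature}
$\Sigma$ is a set of symbols with declarations and rules over these
symbols, such that each constant has finitely many rules and the left
hand sides of different rules have no common instance. A symbol may
have many declarations, for instance one for each sort.

Reduction, $M\to N$, is the closure under all term contexts of the
instances of the rules and of
$$(\lambda x{:}A.M)N\mapsto M[N/x],\qquad
\lambda x{:}A.Mx\mapsto M\quad(x\hbox{ not free in }M).$$
A term is \emph{strongly normalising} if it has no infinite reduction
sequence. \emph{Conversion} is the equivalence relation on raw terms
generated by reduction. \emph{Subtyping}, $A\le B$, is the least
preorder that contains conversion, satisfies $\sort i\le\sort{i+1}$,
and is such that $B\le B'$ implies $\Pi x{:}A.B\le\Pi x{:}A.B'$.

The typing rules are shown in figure~\ref{fig-typing}, where
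$i\cdot0:=0$ and $i\cdot j:=\max(i,j)$ for $j>0$. A context is
\emph{well formed} if each of its types has some sort in the preceding
part of the context. The usual presentations have more premises, for
example that $B$ is typeable in the subtyping rule, or that conversions
are typed. Omitting these premises only enlarges the set of typeable
terms.

\begin{figure}[ht]
$$\frac{}{\Gamma\vdash\sort i:\sort{i+1}}\qquad
\frac{x{:}A\in\Gamma}{\Gamma\vdash x:A}\qquad
\frac{\Gamma\vdash A:\sort i\quad\Gamma,x{:}A\vdash B:\sort j}
{\Gamma\vdash\Pi x{:}A.B:\sort{i\cdot j}}$$
$$\frac{\Gamma\vdash A:\sort i\quad\Gamma,x{:}A\vdash M:B}
{\Gamma\vdash\lambda x{:}A.M:\Pi x{:}A.B}\qquad
\frac{\Gamma\vdash M:\Pi x{:}A.B\quad\Gamma\vdash N:A}
{\Gamma\vdash MN:B[N/x]}$$
$$\frac{(c(\vec x{:}\vec A):T)\in\Sigma\quad
\Gamma\vdash M_i:A_i[\vec M/\vec x]\hbox{ for all }i}
{\Gamma\vdash c(\vec M):T[\vec M/\vec x]}\qquad
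\frac{\Gamma\vdash M:A\quad A\le B}{\Gamma\vdash M:B}$$
\caption{The typing rules over a signature $\Sigma$}
\label{fig-typing}
\end{figure}

For our running example we use the types $\boole$, $\nat$ and
$\lst(A)$ with constructors $\tru,\fal,0,\suc,\nil,\cons$. The
following auxiliary constants have the obvious types. We suppress the
type parameter $A$.
$$\begin{array}{lll}
m<0\mapsto\fal & 0<\suc(n)\mapsto\tru & \suc(m)<\suc(n)\mapsto m<n\\[0.3em]
\lh(\nil)\mapsto0 &
\multicolumn{2}{l}{\lh(\cons(x,s))\mapsto\suc(\lh(s))}\\[0.3em]
\nil*x\mapsto\cons(x,\nil) &
\multicolumn{2}{l}{\cons(x',s)*x\mapsto\cons(x',s*x)}\\[0.3em]
\get(a,\nil,k)\mapsto a &
\multicolumn{2}{l}{\get(a,\cons(x,s),0)\mapsto x}\\
&\multicolumn{2}{l}{\get(a,\cons(x,s),\suc(k))\mapsto\get(a,s,k)}
\end{array}$$
Both bar recursors have parameters $A:\sort i$, $a:A$ and
$y:(\nat\to A)\to\nat$. \emph{Modified bar recursion} has one more,
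$g:\nat\to(A\to\nat)\to A$. Writing $p$ for the list of parameters, we
declare $\Phi(p,s):\nat$ and $\Psi(p,s,k,b):A$, where $s:\lst(A)$,
$k:\nat$ and $b:\boole$. Apart from the default value $a$, the rules
are those of~\cite{Berger05}:
\begin{equation}\label{eq-mbr}
\begin{array}{lcl}
\Phi(p,s)&\mapsto&y\,(\lambda k{:}\nat.\Psi(p,s,k,k<\lh(s)))\\
\Psi(p,s,k,\tru)&\mapsto&\get(a,s,k)\\
\Psi(p,s,k,\fal)&\mapsto&g\,k\,(\lambda x{:}A.\Phi(p,s*x)).
\end{array}
\end{equation}
The boolean argument blocks unfolding until the test has been
evaluated, a device due to Vogel~\cite{Vogel76}.

For \emph{dependent Spector bar recursion}, let $\test(s)$ abbreviate
the term $y\,(\lambda k{:}\nat.\get(a,s,k))<\lh(s)$. The additional
parameters are
$$\begin{array}{l}
P:\lst(A)\to\boole\to\sort j,\qquad g:\Pi s.\,P\,s\,\tru,\\[0.2em]
h:\Pi s.\,(\Pi x{:}A.\,P\,(s*x)\,\test(s*x))\to P\,s\,\fal.
\end{array}$$
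We declare $\spec(p,s,b):P\,s\,b$, with the rules
\begin{equation}\label{eq-sbr}
\begin{array}{lcl}
\spec(p,s,\tru)&\mapsto&g\,s\\
\spec(p,s,\fal)&\mapsto&h\,s\,(\lambda x{:}A.\spec(p,s*x,\test(s*x))).
\end{array}
\end{equation}
If we take $P\,s\,b$ to be $(\test(s)=b)\to Q\,s$, this constant proves
bar induction in Spector's form: a predicate $Q$ holds everywhere if it
holds whenever $\test(s)=\tru$, and holds at $s$ whenever it holds at
all $s*x$.

The intuitive reason for termination is the same in both cases. If a
call at $s$ had no value, then neither would a call at some $s*x$, and
so on. This produces an infinite sequence, of which $y$ reads only a
finite part, and beyond that part the calls do have values. Our task is
to find a model in which this argument is valid although $A$ may be a
universe and $P$ may be large.

\section{A strict model for reduction}
\label{sec-strict}
\emph{Neighbourhoods} are given by the grammar
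$$t ::= \nabla\mid C\mid(C,i,t)\mid a\to t,$$
where $C$ is a constructor, $i$ is one of its argument positions, and
$a$ is a finite nonempty set of neighbourhoods. Let $D$ be the set of
all sets of neighbourhoods, ordered by inclusion. For $r,r',r_i\in D$
and Scott continuous $h\colon D\to D$ we put
\begin{eqnarray*}
r\cdot r'&:=&\{t\mid(a\to t)\in r\hbox{ for some }a\subseteq r'\}
\cup\{\nabla\mid\nabla\in r,\ r'\ne\emptyset\}\\
\abst(h)&:=&\{a\to t\mid t\in h(a)\}\\
C(\vec r)&:=&\{C\}\cup\{(C,i,t)\mid t\in r_i\}
\quad\hbox{if no $r_i$ is empty, otherwise $\emptyset$}\\
r.C_i&:=&\{t\mid(C,i,t)\in r\}.
\end{eqnarray*}
Application is strict in both arguments, and $\abst(h)\cdot r=h(r)$ if
$r\ne\emptyset$.

An occurrence $o$ of a subpattern in $\vec L$ is reached by choosing an
argument and then passing repeatedly from a pattern $C(\ldots)$ to its
$i$-th argument. Applying the corresponding projections to a tuple
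$\vec r$ gives an element $\vec r/o$. The occurrences of variables
yield an environment, which we call $\vec r/\vec L$. We say that
$\vec r$ \emph{matches} $\vec L$ if $C\in\vec r/o$ for every occurrence
$o$ of a subpattern $C(\ldots)$. It \emph{refutes} $\vec L$ if, for
some such occurrence, $\vec r/o$ contains $\nabla$ or a constructor
other than $C$.

Given a continuous function $f^D\colon D^k\to D$ for each constant $f$,
we define $[M]^D\rho\in D$ for environments $\rho$ with values in $D$.
Variables, applications, constructors and constants are interpreted by
$\rho$ and the operations just named. Further
$$\begin{array}{lcll}
[\sort i]^D\rho&:=&\{\nabla\}\\{}
[I(\vec M)]^D\rho&:=&\{\nabla\}&\hbox{if no $[M_i]^D\rho$ is empty}\\{}
[\Pi x{:}A.B]^D\rho&:=&\{\nabla\}&
\hbox{if $[A]^D\rho\ne\emptyset\ne[B]^D\rho_x^{\{\nabla\}}$}\\{}
[\lambda x{:}A.M]^D\rho&:=&\abst(r\mapsto[M]^D\rho_x^r)&
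\hbox{if $[A]^D\rho\ne\emptyset$,}
\end{array}$$
with value $\emptyset$ when a side condition fails. The functions $f^D$
are taken to be the least solution of the following equations:
$f^D(\vec r)=\emptyset$ if some $r_i$ is empty, and otherwise
\begin{equation}\label{eq-fd}
\begin{array}{lcl}
f^D(\vec r)&=&\bigcup\{[R]^D(\vec r/\vec L)\mid
f(\vec L)\mapsto R\hbox{ is a rule, $\vec r$ matches $\vec L$}\}\\[0.2em]
&&{}\cup\{\nabla\mid\vec r\hbox{ refutes the patterns of every rule for $f$}\}.
\end{array}
\end{equation}
All conditions involved are Scott open, since $f$ has finitely many
rules. Hence everything is continuous, and the least solution is the
union of the finite iterates.

Call a term \emph{simple} if it is neither an abstraction nor of the
form $C(\vec M)$. We assign to each neighbourhood a set of terms, and
write $M\models r$ if $M\in\red(t)$ for all $t\in r$. In the first
three clauses $M$ ranges over strongly normalising terms.
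\begin{itemize}
\item[] $M\in\red(\nabla)$ if $M\to^*N$ implies that $N$ is simple.
\item[] $M\in\red(C)$ if $M\to^*N$ implies that $N$ is simple or of the
form $C(\vec N)$.
\item[] $M\in\red(C,i,t)$ if $M\to^*C(\vec N)$ implies $N_i\in\red(t)$.
\item[] $M\in\red(a\to t)$ if $MN\in\red(t)$ for all $N\models a$.
\end{itemize}

\begin{lem}\label{lem-cand}
Each $\red(t)$ consists of strongly normalising terms, is closed under
reduction, and contains every simple term whose one step reducts it
contains. In particular it contains all variables.
\end{lem}
\begin{proof}
Induction on $t$. Only $a\to t$ needs an argument. If
$M\in\red(a\to t)$, then $Mx\in\red(t)$, so $M$ is strongly
normalising. Closure under reduction is inherited from $\red(t)$. Let
$M$ be simple with all one step reducts in $\red(a\to t)$, and let
$N\models a$. As $a\ne\emptyset$, we may use induction on the
reductions of $N$. The simple term $MN$ reduces in one step only to
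terms $M'N$ and $MN'$, and these lie in $\red(t)$.
\end{proof}

\begin{thm}\label{theo-strict}
If $[M]^D\rho\ne\emptyset$ for some $\rho$, then $M$ is strongly
normalising.
\end{thm}
\begin{proof}
Call a choice of the functions $f^D$ \emph{sound} if
$\vec M\models\vec r$ implies $f(\vec M)\models f^D(\vec r)$. For a
sound choice we show by induction on $M$:
\begin{equation}\label{eq-red}
\hbox{if $\theta(x)\models\rho(x)$ for all $x$, then
$M\theta\models[M]^D\rho$.}
\end{equation}
Variables and constants are immediate. For sorts, type formers and
products, a nonempty denotation implies that the immediate subterms of
$M\theta$ are strongly normalising (for a product, substitute the bound
variable by itself). All reducts of $M\theta$ are then simple.
Likewise, if $M=C(\vec N)$ has a nonempty denotation, then the
$N_i\theta$ are strongly normalising and all reductions take place
inside them.

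For an application, the first part of $r\cdot r'$ is covered by the
definition of $\red(a\to t)$. For the second part, note that if
$N\in\red(\nabla)$ and $N'$ is strongly normalising, then no reduct of
$NN'$ is a redex. So $NN'\in\red(\nabla)$.

Let $M\theta=\lambda x{:}A.M'$ and $(a\to t)\in[M]^D\rho$. By induction
hypothesis $A$ is strongly normalising and $M'[N/x]\in\red(t)$ for all
$N\models a$. In particular $M'$ is strongly normalising. We get
$(\lambda x{:}A.M')N\in\red(t)$ from lemma~\ref{lem-cand}, by induction
on the reductions of $A$, $M'$ and $N$. Indeed, the only other steps
are the $\beta$-step and possibly an $\eta$-step on the abstraction,
and both yield $M'[N/x]$. This proves (\ref{eq-red}).

The empty choice is sound, and so is the union of a chain of sound
choices. We show that the right hand side of (\ref{eq-fd}) turns a
sound choice into a sound one. Let $\vec M\models\vec r$ with no $r_i$
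empty, and let $t$ belong to that right hand side. By
lemma~\ref{lem-cand} and induction on the reductions of $\vec M$, it
suffices to show $R\theta\in\red(t)$ whenever $f(\vec L)\mapsto R$ is a
rule and $\vec M=\vec L\theta$.

By the clause for $\red(C,i,t')$, the subterm of $\vec M$ at any
occurrence $o$ in $\vec L$ satisfies $\vec r/o$. So $\vec r$ does not
refute $\vec L$. The patterns of any other rule for $f$ differ from
$\vec L$ in the constructor at some common occurrence, so $\vec r$
does not match them. Hence $t\in[R]^D(\vec r/\vec L)$, and
(\ref{eq-red}) gives $R\theta\in\red(t)$.

Thus the least solution is sound. The theorem follows from
(\ref{eq-red}) with $\theta$ the identity.
\end{proof}

\section{A large model for conversion}
\label{sec-large}
By the inverse limit construction~\cite{AbramskyJung94} there is a
countably based Scott domain $E$ with
$$E\cong[E^\omega\to E_0],\qquad
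E_0=\{\nabla\}+\textstyle\sum_C E^{{\sf arity}(C)},$$
where the sum is separated. We treat the isomorphism as an identity.
The equations $(d\cdot e)(\sigma):=d(e\push\sigma)$ and
$\abst(h)(e\push\sigma):=h(e)(\sigma)$ define mutually inverse order
isomorphisms between $E$ and $[E\to E]$. We write $\nabla$ and
$C(\vec e)$ also for the corresponding constant functions in $E$, so
that $\nabla\cdot e=\nabla$. The \emph{head} of $e$ is
$e(\bot,\bot,\ldots)$. We put $e.C_i:=e_i$ if the head of $e$ is
$C(\vec e)$, and $e.C_i:=\bot$ otherwise.

Matching and refuting are defined as in $D$, except that we inspect the
head of $\vec e/o$ instead of the members of $\vec r/o$. The denotation
$[M]^E\rho$ is the usual one for variables, applications, constructors
and abstractions, whose type annotation is ignored. It is $\bot$ for
sorts, products and terms $I(\vec M)$. The constants are interpreted by
the least solution of
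$$f^E(\vec e)=\left\{\begin{array}{ll}
[R]^E(\vec e/\vec L)&\hbox{if $f(\vec L)\mapsto R$ is a rule and
$\vec e$ matches $\vec L$}\\
\nabla&\hbox{if $\vec e$ refutes the patterns of every rule for $f$}\\
\bot&\hbox{otherwise.}\end{array}\right.$$
The conditions in the first two lines are open and pairwise exclusive,
so this is a continuous definition.

We turn to the third domain. A set is \emph{small} if it belongs to
$V_\kappa$, and we may assume $D,E\in V_{\kappa_1}$. By simultaneous
recursion on rank we define tokens, a relation $\le$, and coherence.
A \emph{token} is a pair $g=(\sigma,Z)$, where $Z$ is any small set and
$\sigma=(e_n,a_n)_{n\in\omega}$ with $e_n\in E$ and $a_n$ a small set
of pairwise coherent tokens. For a second token $g'=(\sigma',Z')$,
\begin{itemize}
\item[] $g\le g'$ if $Z=Z'$ and, for all $n$, $e_n=e'_n$ and
$a'_n\subseteq\dn a_n$;
\item[] $g$ and $g'$ are \emph{coherent} if $Z=Z'$ or, for some $n$,
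$e_n\ne e'_n$ or $a_n\cup a'_n$ is not coherent.
\end{itemize}
Here $\dn a$ is the set of tokens below some member of $a$, and a set
is coherent if its members are pairwise so. We write $(e,a)\push g$ for
the token $((e,a)\push\sigma,Z)$. Every token has this form in exactly
one way.

Let $U$ be the set of downward closed coherent sets of tokens, ordered
by inclusion. It is closed under directed unions. A monotone
$h\colon U^k\to U$ is \emph{$\kappa$-continuous} if every
$g\in h(\vec u)$ lies in $h(\dn a_1,\ldots,\dn a_k)$ for some small
$a_i\subseteq u_i$. Such maps compose, since $\kappa$ is regular. For a
map with additional arguments from $E$ we require this for each fixed
value of those arguments. Thus $E$ is regarded as a discrete set here.
For $u,v\in U$, $e\in E$ and $\kappa$-continuous
$h\colon E\times U\to U$ put
\begin{eqnarray*}
u(e,v)&:=&\{g\mid(e,a)\push g\in u\hbox{ for some }a\subseteq v\}\\
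\abst(h)&:=&\{(e,a)\push g\mid g\in h(e,\dn a)\}.
\end{eqnarray*}

\begin{lem}\label{lem-u}
The relation $\le$ is a preorder, and $\dn a\in U$ for coherent $a$.
The sets $u(e,v)$ and $\abst(h)$ belong to $U$, the former depends
$\kappa$-continuously on $u$ and $v$, and
\begin{equation}\label{eq-step}
(e,a)\push g\in u\quad\Leftrightarrow\quad g\in u(e,\dn a).
\end{equation}
Moreover $\abst(h)(e,v)=h(e,v)$ and $\abst((e,v)\mapsto u(e,v))=u$.
\end{lem}
\begin{proof}
Reflexivity and transitivity follow by induction on rank. So does the
fact that tokens below two coherent tokens are coherent: if
$a'\subseteq\dn a$, $b'\subseteq\dn b$ and $a'\cup b'$ is not coherent,
then by induction hypothesis neither is $a\cup b$. Hence $\dn a\in U$.

The set $u(e,v)$ is downward closed because $u$ is. If $(e,a)\push g$
and $(e,a')\push g'$ lie in $u$ and $a,a'\subseteq v$, then $a\cup a'$
is coherent, so $g$ and $g'$ must be coherent. Membership in $u(e,v)$
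is witnessed by one token of $u$ and a small subset of $v$, which gives
$\kappa$-continuity.

The set $\abst(h)$ is downward closed because $h$ is monotone. Two of
its tokens $(e,a)\push g$ and $(e',a')\push g'$ are coherent by
definition unless $e=e'$ and $a\cup a'$ is coherent. In that case $g$
and $g'$ both lie in $h(e,\dn(a\cup a'))$.

The equivalence (\ref{eq-step}) holds since $a'\subseteq\dn a$ implies
$(e,a)\push g\le(e,a')\push g$. The first equation is the
$\kappa$-continuity of $h$, and the second is (\ref{eq-step}).
\end{proof}

Let $\bar\imath:=\suc^i(0)\in E$. We code tuples in $U$ by
$\langle u_1,\ldots,u_k\rangle:=\abst(h)$, where $h(\bar\imath,v):=u_i$
for $1\le i\le k$ and $h(e,v):=\emptyset$ for all other $e$.

An \emph{element} is a triple $\xi=(r_\xi,e_\xi,u_\xi)$ in
$\MM:=D\times E\times U$. It is \emph{defined} if $r_\xi\ne\emptyset$.
We put
$$\begin{array}{ll}
\xi\cdot\eta:=(r_\xi\cdot r_\eta,\ e_\xi\cdot e_\eta,\ u_\xi(e_\eta,u_\eta)),
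&\dum:=(\{\nabla\},\nabla,\emptyset),\\[0.2em]
C(\vec\xi):=(C(\vec r),\ C(\vec e),\ \langle\vec u\rangle),
&\xi.C_i:=(r_\xi.C_i,\ e_\xi.C_i,\ u_\xi(\bar\imath,\emptyset)).
\end{array}$$
On defined arguments, $\dum\cdot\eta=\dum$ and
$C(\vec\xi).C_i=\xi_i$. We say that $\eta$ is \emph{above} $\xi$, and
write $\xi\dle\eta$, if $r_\xi\subseteq r_\eta$, $e_\xi=e_\eta$ and
$u_\xi\subseteq u_\eta$. Note the equality in the middle. The elements
are \emph{compatible} if $e_\xi=e_\eta$ and $u_\xi\cup u_\eta$ is
coherent. The operations are monotone, and they preserve
compatibility, as one sees by applying them to $u_\xi\cup u_\eta$.

A \emph{semantic type} is a set $X\subseteq\MM$ together with a map
that assigns to each $\xi\in X$ a small set $|\xi|\subseteq u_\xi$, its
\emph{value}. With $\xi^\circ:=(r_\xi,e_\xi,\dn|\xi|)$, we require:
\begin{itemize}
\item[(T1)] $\dum\in X$, and all members of $X$ are defined.
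\item[(T2)] If $\xi\in X$ and $\eta\dge\xi^\circ$, then $\eta\in X$.
\item[(T3)] Compatible members of $X$ have the same value.
\item[(T4)] The \emph{code} $\{(r_\xi,e_\xi,|\xi|)\mid\xi\in X\}$ of
$X$ is small.
\end{itemize}
By (T2) and (T3), $X$ is upward closed and all elements above
$\xi^\circ$ have the value $|\xi|$. Hence a semantic type is determined
by its code. We call $\key(\xi):=(e_\xi,|\xi|)$ the \emph{key} of
$\xi$. Keys are what a dependent type is allowed to depend on.

A semantic type is \emph{thin} if all its values are empty. Membership
in a thin type is independent of the $U$-component. Let $\TT_0$ be the
set of thin types and, for $i>0$, let $\TT_i$ be the set of semantic
types with code in $V_{\kappa_i}$. Then
$\TT_0\subseteq\TT_1\subseteq\ldots$, and the set of all codes of thin
types belongs to $V_{\kappa_1}$.

Let $X$ and $Y_\xi$ $(\xi\in X)$ be semantic types, where $Y_\xi$
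depends only on $\key(\xi)$. Their product and its values are
\begin{eqnarray*}
\Pi(X,Y)&:=&\{\varphi\in\MM\mid\varphi\cdot\xi\in Y_\xi
\hbox{ for all }\xi\in X\}\\
|\varphi|&:=&\{\key(\xi)\push g\mid\xi\in X,\ g\in|\varphi\cdot\xi|\}.
\end{eqnarray*}

The \emph{name} $\nm X$ of a semantic type is the token $(\sigma_0,Z)$,
where $Z$ is its code and $\sigma_0$ is constantly $(\bot,\emptyset)$.
Different names are not coherent. We can therefore define a partial
decoding function by
$$\El(\xi):=\left\{\begin{array}{ll}
\hbox{the thin type }\{\eta\mid\eta\dge\dum\}&\hbox{if }e_\xi=\nabla\\
X&\hbox{if $e_\xi\ne\nabla$ and $\nm X\in u_\xi$.}
\end{array}\right.$$
It ignores $r_\xi$, and once it has a result, enlarging $u_\xi$ does
not change that result. The semantic universes are
$$\univ i:=\{\xi\in\MM\mid\nabla\in r_\xi\hbox{ and }\El(\xi)\in\TT_i\},$$
with $|\xi|:=\emptyset$ if $e_\xi=\nabla$ and
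$|\xi|:=\{\nm{\El(\xi)}\}$ otherwise.

\begin{lem}\label{lem-closure}
$\univ i\in\TT_{i+1}$, and $\Pi(X,Y)$ is a semantic type. If
$X\in\TT_i$ and all $Y_\xi\in\TT_j$, then $\Pi(X,Y)\in\TT_{i\cdot j}$.
\end{lem}
\begin{proof}
For $\univ i$, (T1)--(T3) follow from the remarks on $\El$, and the set
of names of members of $\TT_i$ lies in $V_{\kappa_{i+1}}$.

Let $\varphi\in\Pi(X,Y)$ and $\xi\in X$. The elements
$\varphi\cdot\xi^\circ\dle\varphi\cdot\xi$ both lie in $Y_\xi$, so
$|\varphi\cdot\xi|=|\varphi\cdot\xi^\circ|\subseteq
u_\varphi(e_\xi,\dn|\xi|)$. By (\ref{eq-step}),
$|\varphi|\subseteq u_\varphi$.

(T1) holds because $\dum\cdot\xi=\dum$, and because $\varphi\cdot\dum$
is defined and application is strict. If $\eta\dge\varphi^\circ$, then
$\eta\cdot\xi\dge(\varphi\cdot\xi)^\circ$ by the definition of
$|\varphi|$, which gives (T2). If $\varphi$ and $\eta$ are compatible,
so are $\varphi\cdot\xi$ and $\eta\cdot\xi$, which gives (T3).

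All values are subsets of the set of tokens $\key(\xi)\push g$ with $g$
in a value of $Y_\xi$. If $\lambda$ is one of our inaccessibles and the
codes of $X$ and all $Y_\xi$ lie in $V_\lambda$, then so does this set,
and hence the code of the product. This proves (T4) and the case $j>0$.
If all $Y_\xi$ are thin, then all $|\varphi|$ are empty.
\end{proof}

An \emph{interpretation of the type formers} assigns to each $I$ a
$\kappa$-continuous map $I^U\colon(E\times U)^k\to U$. Given such maps
for the constants as well, we define the denotation
$[M]\rho=([M]^D\rho,[M]^E\rho,[M]^U\rho)$ for environments with values
in $\MM$. The first two components are computed as before from the
respective components of $\rho$. For the third, variables, applications
and constructors are interpreted by $\rho$ and the operations on $\MM$,
and the other symbols by their maps. Further
\begin{eqnarray*}
[\lambda x{:}A.M]^U\rho&:=&
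\abst((e,v)\mapsto[M]^U\rho_x^{(\emptyset,e,v)})\\{}
[\sort i]^U\rho&:=&\dn\{\nm{\univ i}\}\\{}
[\Pi x{:}A.B]^U\rho&:=&\dn\{\nm{\Pi(X,Y)}\},
\end{eqnarray*}
where $X=\El([A]\rho)$ and $Y_\xi=\El([B]\rho_x^{\xi^\circ})$ for
$\xi\in X$. If one of these decodings does not exist, then
$[\Pi x{:}A.B]^U\rho:=\emptyset$.

By induction on $M$, $[M]^U\rho$ is independent of the $D$-components
of $\rho$, $\kappa$-continuous in its $U$-components, and monotone in
the maps interpreting the symbols. For a product this holds because $X$
and each $Y_\xi$ are determined by a single token, and the set of keys
of $X$ is small. The $\kappa$-continuous maps are closed under directed
unions. So we may interpret the constants by the least solution of
$$f^U(\vec e,\vec u)=\left\{\begin{array}{ll}
[R]^U((\vec e,\vec u)/\vec L)&\hbox{if $f(\vec L)\mapsto R$ is a rule
and $\vec e$ matches $\vec L$}\\
\emptyset&\hbox{otherwise.}\end{array}\right.$$
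We write $c(\vec\xi)$ for the denotation of $c(\vec x)$ at
$\vec x:=\vec\xi$. A tuple of elements \emph{matches} or \emph{refutes}
a pattern if its $D$-components and its $E$-components both do.

\begin{lem}\label{lem-den}\hfill
\begin{itemize}
\item[(a)] $[M]\rho$ is monotone in $\rho$, and
$[M[\vec N/\vec x]]\rho=[M]\rho_{\vec x}^{[\vec N]\rho}$.
\item[(b)] If $[A]\rho$ and $\xi$ are defined, then
$[\lambda x{:}A.M]\rho\cdot\xi=[M]\rho_x^\xi$.
\item[(c)] Let all $\xi_i$ be defined. If $f(\vec L)\mapsto R$ is a
rule and $\vec\xi$ matches $\vec L$, then
$f(\vec\xi)\dge[R](\vec\xi/\vec L)$. If $\vec\xi$ refutes the patterns
of every rule for $f$, then $f(\vec\xi)\dge\dum$.
\item[(d)] The denotations of convertible terms have the same $E$- and
$U$-components.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) is an induction on $M$. Parts (b) and (c) restate the
equations for $\abst$ and for $f^D,f^E,f^U$. For (d), observe that the
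$E$- and $U$-components of a denotation are computed from those of the
subterms alone. In these components $\abst$ and application are
mutually inverse, which together with (a) validates $\beta$ and $\eta$.
Also $C(\vec\xi).C_i$ and $\xi_i$ always agree in these components.
So $[\vec L\theta]^E\rho$ matches $\vec L$, the projections recover the
denotations of the terms $\theta(x)$, and the rules are valid by (a).
\end{proof}

\section{Strong normalisation via totality}
\label{sec-type}
We write $\ty A\rho$ for $\El([A]\rho)$. An assertion
$\xi\in\ty A\rho$ includes the existence of $\ty A\rho$. An environment
\emph{satisfies} $\Gamma$, written $\rho\models\Gamma$, if
$\rho(x)\in\ty A\rho$ for all $x{:}A\in\Gamma$.

A declaration $c(\vec x{:}\vec A):T$ is \emph{total} if
$[c(\vec x)]\rho\in\ty T\rho$ whenever $\rho\models\vec x{:}\vec A$.
A signature is \emph{total} if there is an interpretation of its type
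formers under which all its declarations are total. Adding new symbols,
with rules for the new constants only, does not change the denotation
of any old term. Hence totality can be established step by step.

\begin{lem}\label{lem-pi}\hfill
\begin{itemize}
\item[(a)] $\ty{\Pi x{:}A.B}\rho$ exists if and only if $\ty A\rho$
exists and $\ty B\rho_x^\xi$ exists for all $\xi\in\ty A\rho$. In that
case it consists of all $\varphi$ such that
$\varphi\cdot\xi\in\ty B\rho_x^\xi$ for all $\xi\in\ty A\rho$.
\item[(b)] If $A\le B$, then for every $\rho$ either neither of
$\ty A\rho$ and $\ty B\rho$ exists, or both exist and
$\ty A\rho\subseteq\ty B\rho$.
\end{itemize}
\end{lem}
\begin{proof}
(a) If $\xi\in\ty A\rho$, then $\xi^\circ\in\ty A\rho$. If
$\ty B\rho_x^{\xi^\circ}$ exists, then it equals $\ty B\rho_x^\xi$ by
monotonicity. Now apply the definitions.

(b) The stated relation between $A$ and $B$ is a preorder. It contains
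conversion by lemma~\ref{lem-den}~(d), holds between $\sort i$ and
$\sort{i+1}$, and passes from $B,B'$ to $\Pi x{:}A.B,\Pi x{:}A.B'$
by~(a).
\end{proof}

Part (b) does not assume that any term is typeable. This is why untyped
conversion causes no circularity in the next proof.

\begin{lem}\label{lem-sound}
Let $\Sigma$ be total. If $\Gamma\vdash M:A$ and $\rho\models\Gamma$,
then $[M]\rho\in\ty A\rho$.
\end{lem}
\begin{proof}
Induction on the derivation. The rule for variables holds by
assumption, the rule for sorts by lemma~\ref{lem-closure}, and the
subtyping rule by lemma~\ref{lem-pi}~(b). The rule for symbols follows
from totality and lemma~\ref{lem-den}~(a). The rule for application
follows from lemmas~\ref{lem-pi}~(a) and~\ref{lem-den}~(a).

In the rules for products and abstractions the first premise gives
$[A]\rho\in\univ i$. So $[A]\rho$ is defined and
$X:=\ty A\rho\in\TT_i$. For $\xi\in X$ we have
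$\rho_x^\xi\models\Gamma,x{:}A$.

For a product, the second premise gives $[B]\rho_x^\xi\in\univ j$ for
all $\xi\in X$. By lemma~\ref{lem-closure},
$\ty{\Pi x{:}A.B}\rho\in\TT_{i\cdot j}$. Taking $\xi=\dum$ we see that
$[\Pi x{:}A.B]^D\rho=\{\nabla\}$. Hence
$[\Pi x{:}A.B]\rho\in\univ{i\cdot j}$.

For an abstraction, the second premise and lemma~\ref{lem-den}~(b) give
$[\lambda x{:}A.M]\rho\cdot\xi=[M]\rho_x^\xi\in\ty B\rho_x^\xi$ for all
$\xi\in X$. We conclude by lemma~\ref{lem-pi}~(a).
\end{proof}

\begin{thm}\label{theo-main}
Over a total signature, every term that is typeable in a well formed
context is strongly normalising.
\end{thm}
\begin{proof}
Let $\Gamma\vdash M:A$ and let $\rho$ map all variables to $\dum$. Then
$\rho\models\Gamma$, by induction on the length of $\Gamma$:
lemma~\ref{lem-sound} shows that the next type denotes a semantic type,
and this contains $\dum$. So $[M]\rho\in\ty A\rho$. By (T1),
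$[M]^D\rho\ne\emptyset$, and theorem~\ref{theo-strict} applies.
\end{proof}

In the applications we need to know that typeable terms respect keys.
If $\rho\models\Gamma$, then the operations $\key$ and ${}^\circ$ are
applied to $\rho$ componentwise, each variable $x{:}A\in\Gamma$ being
taken in $\ty A\rho$.

\begin{lem}\label{lem-key}
Let $\Sigma$ be total, $\Gamma$ well formed, and $\rho\models\Gamma$.
\begin{itemize}
\item[(a)] If $\rho'\dge\rho^\circ$, then $\rho'\models\Gamma$ and
$\key(\rho')=\key(\rho)$.
\item[(b)] If $\rho'\models\Gamma$ is compatible with $\rho$, then
$\key(\rho')=\key(\rho)$.
\item[(c)] If $\Gamma\vdash N:B$ and the free variables of $B$ are in
$\Gamma$, then $\ty B\rho$ and the key of $[N]\rho$ in it depend only
on $\key(\rho)$. If $B$ is a sort, then so does $\ty N\rho$.
\end{itemize}
\end{lem}
\begin{proof}
We prove (a) and (b) by induction on $\Gamma$. Let $x{:}A$ be its last
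entry. In (a), $\ty A\rho^\circ$ exists by induction hypothesis and
lemma~\ref{lem-sound}, and it equals $\ty A\rho$ and $\ty A\rho'$ by
monotonicity. Now use (T2) and (T3). In (b), the elements $[A]\rho$ and
$[A]\rho'$ are compatible, so they decode to the same type, and (T3)
applies.

In (c), $[N]\rho^\circ\dle[N]\rho$ both lie in
$\ty B\rho^\circ=\ty B\rho$, so they have the same key. The $E$- and
$U$-components of $\rho^\circ$, and hence those of $[B]\rho^\circ$ and
$[N]\rho^\circ$, are determined by $\key(\rho)$. Now use (T3). Finally,
the key of a member of $\univ i$ determines its decoding.
\end{proof}

\section{Applications}
\label{sec-applications}
Throughout this section we extend a signature $\Sigma$ that is total
under a fixed interpretation of its type formers. We use the letters
$p,q,z,y,w$ for tuples, and the same letters for variables and for the
elements assigned to them.

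We begin with inductive and coinductive families, in a format close to
that of~\cite{Paulin93,Dybjer94}. A \emph{family} in the sort $\sort i$
is specified by the following data over $\Sigma$:
\begin{itemize}
\item a well formed context $\Delta,\Xi,\Theta$, whose three parts
declare the uniform parameters $p$, the non-uniform parameters $q$ and
the indices $z$;
\item for each of finitely many new constructors $C$, a well formed
extension $\Delta,\Xi,\Lambda$ declaring the non-recursive fields $y$,
and in this context terms $t$ of the types $\Theta$;
\item for each recursive field $k=1,\ldots,m$ of $C$, a well formed
extension $\Delta,\Xi,\Lambda,\Omega_k$ declaring variables $w$, and in
this context terms $Q_k,T_k$ of the types $\Xi,\Theta$.
\end{itemize}
If $i>0$, the types in $\Lambda$ and $\Omega_k$ must have the sort
$\sort i$. With $H_k:=\Pi\Omega_k.\,I(p,Q_k,T_k)$ we declare
$$I(\Delta,\Xi,\Theta):\sort i,\qquad
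C(\Delta,\Xi,\Lambda,h_1{:}H_1,\ldots,h_m{:}H_m):I(p,q,t).$$
The family is \emph{plain} if all types in the contexts $\Lambda$ have
the sort $\sort i$. Otherwise $i=0$ and we call it \emph{squashed}.
Thus $\unit$, $\boole$, $\nat$, lists, W-types, equality and
accessibility are plain, while existential quantification over a
universe is squashed.

An \emph{instance} $\pi$ is the key of a tuple $(p,q,z)$ that satisfies
$\Delta,\Xi,\Theta$. Let $\xi\in\MM$, and write $(p',q',y,\vec h)$ for
the list of its projections $\xi.C_1,\xi.C_2,\ldots$. We say that $\xi$
is \emph{formed by $C$ at $\pi$} if
\begin{itemize}
\item[(1)] $e_\xi$ has the form $C(\vec e)$, $C\in r_\xi$, and $p',q'$
have the same $E$-components as $p,q$;
\item[(2)] $(p,q,y)$ satisfies $\Delta,\Xi,\Lambda$, and $(p,q,[t])$
has the key $\pi$.
\end{itemize}
Its \emph{successors} are then the elements $h_k\cdot w$, for $w$
satisfying $\Omega_k$, each attached to the instance
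$\key(p,[Q_k],[T_k])$. By lemma~\ref{lem-key}, these notions do not
depend on the tuple chosen to represent $\pi$.

For sets $Z_\pi\subseteq\MM$ indexed by instances, let $\FF(Z)_\pi$
consist of the elements above $\dum$, and of the elements formed at
$\pi$ all of whose successors lie in $Z$ at their instances. For a
squashed family we add all elements that differ from one of these only
in the $U$-component. The operator $\FF$ is monotone. We let $Z$ be its
least fixed point if the family is declared \emph{inductive}, and its
greatest fixed point if it is declared \emph{coinductive}.

In a squashed family all values are empty. In a plain family we put
$|\xi|:=\bigcup_n|\xi|^n$ for $\xi\in Z_\pi$, where $|\xi|^n$ is empty
if $n=0$ or $\xi\dge\dum$, and otherwise $|\xi|^{n+1}$ consists of the
tokens
\begin{itemize}
\item[] $(\bar\jmath,\emptyset)\push g$, where the $j$-th projection is
a non-recursive field and $g$ lies in its value;
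\item[] $(\bar\jmath,\emptyset)\push\key(w)\push g$, where the $j$-th
projection is $h_k$, $w$ satisfies $\Omega_k$, and
$g\in|h_k\cdot w|^n$.
\end{itemize}
Here the keys of the components of $w$ are prefixed in their order.

\begin{lem}\label{lem-family}
$Z_\pi\in\TT_i$ for every instance $\pi$. The type former $I$ can be
interpreted such that its declaration and those of the constructors are
total and $\El(I(p,q,z))=Z_{\key(p,q,z)}$.
\end{lem}
\begin{proof}
(T1) is clear, and for a squashed family so are (T3) and (T4). Let the
family be plain.

Compatible $\xi,\eta\in Z_\pi$ satisfy $|\xi|^n=|\eta|^n$, by induction
on $n$. Indeed, unless both are above $\dum$, they are formed by the
same constructor. Their non-recursive fields have the same keys by
lemma~\ref{lem-key}~(b). So the same $w$ satisfy $\Omega_k$, and
corresponding successors are compatible and attached to the same
instance. This proves (T3). In particular
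$|h_k\cdot w|^n=|h_k\cdot w^\circ|^n$, and with (\ref{eq-step}) we get
$|\xi|^n\subseteq u_\xi$ by another induction on $n$.

If $i=0$, all $|\xi|^n$ are empty. If $i>0$, the keys of $y$ and $w$
range over a set in $V_{\kappa_i}$, and they determine the instance of
a successor. By induction on $n$ it follows that
$\bigcup\{|\xi|^n\mid\xi\in Z_\pi\}\in V_{\kappa_i}$ for all $\pi$. So
the code of $Z_\pi$ lies in $V_{\kappa_i}$.

For (T2), let $\xi\in Z_\pi$ and $\eta\dge\xi^\circ$. If $\xi\dge\dum$,
then $\eta\dge\dum$. Otherwise, in the plain case, the non-recursive
fields of $\eta$ are above $y^\circ$. By lemma~\ref{lem-key}~(a),
$\eta$ is formed at $\pi$, and each of its successors is above
$\zeta^\circ$ for the corresponding successor $\zeta$ of $\xi$. In the
squashed case the same is true after we give both $\xi$ and $\eta$ the
$U$-component of the element that puts $\xi$ into $\FF(Z)_\pi$. Hence
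$\eta\in Z_\pi$, by induction on $\xi$ for the least fixed point and by
coinduction for the greatest.

Let $I^U$ return $\dn\{\nm{Z_\pi}\}$ if its arguments are, in their
$E$- and $U$-components, above $(p,q,z)^\circ$ for a tuple with key
$\pi$. Let it return $\emptyset$ if there is no such tuple. By
lemma~\ref{lem-key}, $\pi$ is unique. The map is $\kappa$-continuous
because values are small, and it makes the declaration of $I$ total.
By lemma~\ref{lem-pi}~(a), $\ty{H_k}$ consists of those $h_k$ for which
every $h_k\cdot w$ lies in $Z$ at its instance. So if the arguments of
$C$ satisfy their declaration, then
$C(p,q,y,\vec h)\in\FF(Z)_\pi=Z_\pi$ for $\pi=\key(p,q,[t])$.
\end{proof}

The \emph{recursor} of an inductive family is declared as
$\rec(p,P,\vec b,q,z,x):P\,q\,z\,x$. Here $x:I(p,q,z)$,
$P:\Pi\Xi,\Theta.\,I(p,q,z)\to\sort j$, and for each constructor there
is an argument
$$b_C:\Pi\Xi,\Lambda,\vec h{:}\vec H.\ K_1\to\ldots\to K_m\to
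P\,q\,t\,C(p,q,y,\vec h),$$
where $K_k:=\Pi\Omega_k.\,P\,Q_k\,T_k\,(h_kw)$. The level $j$ is
arbitrary for a plain family, and $j=0$ for a squashed one. So we allow
large elimination of all plain families in the impredicative sort,
which includes singleton elimination. The rules are
$$\rec(p,P,\vec b,q,z,C(p',q',y,\vec h))\mapsto
b_C\,q\,y\,\vec h\,R_1\ldots R_m,$$
where $R_k:=\lambda\Omega_k.\,\rec(p,P,\vec b,Q_k,T_k,h_kw)$.
\emph{Case analysis} is obtained by omitting the $K_k$ and $R_k$. It is
available for coinductive families too.

\begin{prop}\label{prop-rec}
Recursors and case analysis are total.
\end{prop}
\begin{proof}
Fix $p,P,\vec b$ satisfying their declarations. For $\pi=\key(p,q,z)$
and $x\in Z_\pi$, the semantic type $\El(P\cdot q\cdot z\cdot x)$ lies
in $\TT_j$. By lemma~\ref{lem-key} it depends only on $\pi$ and
$\key(x)$, and we call it $Y(\pi,x)$. We show
$\rec(p,P,\vec b,q,z,x)\in Y(\pi,x)$ by induction on the stage at which
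$x$ enters the least fixed point.

If $x\dge\dum$, the patterns of all rules are refuted and the result is
above $\dum$. Let $x$ be formed by $C$ with fields $y,\vec h$ and with
successors of earlier stages. Then $h_k\in\ty{H_k}$. By induction
hypothesis and lemma~\ref{lem-den}~(b), $[R_k]\in\ty{K_k}$; the type
annotations in $R_k$ are defined by lemma~\ref{lem-sound}. By
lemma~\ref{lem-pi}~(a), the right hand side of the rule for $C$ denotes
a member of $Y(\key(p,q,[t]),C(p,q,y,\vec h))$. This type is
$Y(\pi,x)$: the instance is $\pi$ by (2), and $C(p,q,y,\vec h)$ has the
same key as $x$ by (1) and the definition of values. We conclude by
lemma~\ref{lem-den}~(c).

It remains to consider, in a squashed family, an $x$ that differs from
such an element $x'$ only in the $U$-component. Then $x$ and $x'$ have
the same key, and the results of the recursor at $x$ and $x'$ again
differ only in the $U$-component. As $j=0$, the type $Y(\pi,x)$ is
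thin, so the claim for $x$ follows from that for $x'$.

For case analysis the same argument needs only $Z=\FF(Z)$.
\end{proof}

\emph{Corecursors} are provided for coinductive families with a single
constructor $C$ and no indices, in which the last variable $w_*$ of
each $\Omega_k$ has the type $\unit$, with constructor ${\sf tt}$. This
variable delays the unfolding. Alternatives and indices can be
expressed by tags and equations among the fields
$\Lambda=y_1{:}B_1,y_2{:}B_2,\ldots$. We declare
$\corec(p,G,\vec g,\vec n,q,x,v):I(p,q)$, where $G:\Pi\Xi.\sort j$,
$x:G\,q$, $v:\unit$ and
$$g_l:\Pi\Xi.\,\Pi x{:}G\,q.\,B_l^*,\qquad
n_k:\Pi\Xi.\,\Pi x{:}G\,q.\,\Pi\Omega_k^*.\,G\,Q_k^*.$$
The upper star denotes the substitution of $g_l\,q\,x$ for each $y_l$.
The rule is
$$\corec(p,G,\vec g,\vec n,q,x,{\sf tt})\mapsto
C(p,q,y^*,R_1,\ldots,R_m),$$
where $R_k:=\lambda\Omega_k^*.\,
\corec(p,G,\vec g,\vec n,Q_k^*,n_k\,q\,x\,w,w_*)$.

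\begin{prop}\label{prop-corec}
Corecursors are total.
\end{prop}
\begin{proof}
Let $Z'_\pi$ consist of the elements above
$\corec(p,G,\vec g,\vec n,q,x,v)$, for any arguments that satisfy the
declaration and have $\key(p,q)=\pi$. It suffices to show
$Z'\subseteq\FF(Z')$. If $v\dge\dum$, the result is above $\dum$.
Otherwise the rule is matched. The tuple $[y^*]$ satisfies $\Lambda$.
If $w$ satisfies $\Omega_k$ at $y:=[y^*]$, then $[R_k]\cdot w$ is a
call of $\corec$ whose arguments satisfy the declaration, by
lemmas~\ref{lem-sound} and~\ref{lem-pi}~(a). When all components of $w$
are $\dum$ this call is above $\dum$, so $[R_k]$ is defined. Hence
every element above $C(p,q,[y^*],[\vec R])$ is formed at $\pi$ and has
its successors in $Z'$.
\end{proof}

We declare $\boole$ and $\nat$ in $\sort0$, and hence in every sort.
Call the elements $\suc^n(0)$ and $\suc^n(\dum)$ \emph{numerals}. By
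the definition of $\FF$, $\ty\nat$ consists of the elements above a
numeral, and $\ty\boole$ of the elements above $\tru$, $\fal$ or
$\dum$. The $D$-component of a numeral is finite, its $E$-component is
compact and maximal, and its $U$-component is empty.

On first-order rules our criterion loses nothing.

\begin{prop}\label{prop-fo}
Let new constants be declared with arguments and results in $\nat$, and
let their rules be built from variables, $0$, $\suc$ and these
constants. Then the constants are total if and only if the rules
terminate as a first-order rewrite system.
\end{prop}
\begin{proof}
First-order terms are typeable, so totality implies termination by
theorem~\ref{theo-main}. Conversely, assume termination and interpret
all variables by $\dum$. By induction on terms, a normal form denotes
an element above the numeral obtained by replacing its outermost
subterm that does not begin with a constructor, if there is one, by
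$\dum$. Indeed, if $f(\vec N)$ is normal, then the numerals so obtained
from $\vec N$ refute the patterns of every rule for $f$.

If $M\to M'$ is an innermost step, then the arguments of the redex are
normal, so they are defined and match the rule. Hence $[M]\dge[M']$ by
lemma~\ref{lem-den}. Therefore every first-order term denotes an
element above a numeral. This applies to $f(\vec\nu)$ for all numerals
$\vec\nu$, and totality follows by monotonicity.
\end{proof}

We come to bar recursion. The following lemma is where the division of
the model into three components pays off: the sequence may consist of
arbitrarily large objects.

\begin{lem}\label{lem-cont}
Let $X$ be a semantic type, $\xi_0,\xi_1,\ldots\in X$, and let $y$
belong to the semantic type $(\ty\nat\to X)\to\ty\nat$. There are a
numeral $\nu$ and a number $n$ such that $y\cdot\alpha\dge\nu$ whenever
$\alpha$ is the denotation of an abstraction and
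\begin{equation}\label{eq-agree}
\alpha\cdot\suc^j(0)\dge\xi_j\quad\hbox{and}\quad
\alpha\cdot\suc^j(\dum)\dge\dum\qquad\hbox{for all }j<n.
\end{equation}
\end{lem}
\begin{proof}
For a numeral $\mu$ let $\hat\mu:=\xi_j$ if $\mu=\suc^j(0)$, and
$\hat\mu:=\dum$ if $\mu=\suc^j(\dum)$. Call $j$ the length of $\mu$.
Put
$$r_n:=\{r_\mu\to t\mid\mu\hbox{ has length }{<}\,n
\hbox{ and }t\in r_{\hat\mu}\}.$$
Let $e_n\in E$ represent the function that maps $e_\mu$ to
$e_{\hat\mu}$ for all $\mu$ of length ${<}\,n$, and all other arguments
to $\bot$. It is continuous because the $e_\mu$ are compact and
maximal. Let $u:=\abst(h)$, where $h(e_\mu,v):=u_{\hat\mu}$ for all
numerals $\mu$, and $h(e,v):=\emptyset$ for all other $e$.

The element $\beta:=(\bigcup_nr_n,\bigsqcup_ne_n,u)$ satisfies
$\beta\cdot\mu\dge\hat\mu$ for all $\mu$. So $\beta\in\ty\nat\to X$,
and $y\cdot\beta$ is above a numeral $\nu$. Since $r_\nu$ is finite and
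$e_\nu$ is compact, there is $n$ such that
$r_\nu\subseteq r_y\cdot r_n$ and $e_\nu$ lies below $e_y\cdot e_n$ in
the order of $E$.

Let $\alpha$ satisfy (\ref{eq-agree}). Then $e_n$ lies below $e_\alpha$
in $E$, which is ordered pointwise. Also $r_n\subseteq r_\alpha$,
because for the denotation of an abstraction
$t\in r_\alpha\cdot r_\mu$ implies $(r_\mu\to t)\in r_\alpha$. Hence
$r_\nu\subseteq r_y\cdot r_\alpha$, and $e_y\cdot e_\alpha=e_\nu$ by
maximality. Since $u_\nu=\emptyset$, we have $y\cdot\alpha\dge\nu$.
\end{proof}

\begin{prop}\label{prop-bar}
The constants of section~\ref{sec-term} are total, at all levels $i$
and $j$.
\end{prop}
\begin{proof}
Fix parameters that satisfy their declarations, and let $X:=\El(A)$. By
the definition of $\FF$, a member $s$ of the type of lists over $A$ has
finitely many entries in $X$, followed by a tail that is either formed
by $\nil$ or above $\dum$. In the first case we call $s$ \emph{proper}.

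For each auxiliary constant, arguments of the declared types either
match a rule or refute all rules. Induction on numerals and lists, with
lemma~\ref{lem-den}~(c), shows that these constants are total and have
the following properties.
\begin{itemize}
\item[(i)] If $j<n$, then $(\suc^j(0)<\suc^n(0))\dge\tru$ and
$(\suc^j(\dum)<\suc^n(0))\dge\dum$. For every numeral $\nu$, the
element $\nu<\suc^n(\dum)$ is above $\tru$ or above $\dum$.
\item[(ii)] Let $s$ be proper with entries above
$\xi_0,\ldots,\xi_{n-1}$. Then $\lh(s)\dge\suc^n(0)$, and for $j<n$ we
have $\get(a,s,\suc^j(0))\dge\xi_j$ and
$\get(a,s,\suc^j(\dum))\dge\dum$. For $x\in X$, the list $s*x$ is
proper with entries above $\xi_0,\ldots,\xi_{n-1},x$.
\item[(iii)] If $s$ is not proper, then $\lh(s)\dge\suc^n(\dum)$ for
some $n$.
\end{itemize}
By (i) and (iii), if $k\in\ty\nat$ and $(k<\lh(s))\dge\fal$, then $s$
is proper.

For modified bar recursion, call a list $s$ \emph{bad} if
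$\Phi(p,s)\notin\ty\nat$. By (\ref{eq-mbr}) and lemma~\ref{lem-den},
$\Psi(p,s,k,b)\in X$ for all arguments of the declared types, unless
$b\dge\fal$ and some $s*x$ with $x\in X$ is bad. So it suffices to show
that no list is bad. Let $\alpha_s$ be the denotation of
$\lambda k{:}\nat.\Psi(p,s,k,k<\lh(s))$, so that
$\Phi(p,s)\dge y\cdot\alpha_s$. If $s$ is bad, then
$\alpha_s\cdot k\notin X$ for some $k\in\ty\nat$. Hence
$(k<\lh(s))\dge\fal$, the list $s$ is proper, and some $s*x$ is bad.

Starting from a bad list we thus find $\xi_0,\xi_1,\ldots\in X$ and,
for all large $n$, bad proper lists $s_n$ with entries above
$\xi_0,\ldots,\xi_{n-1}$. By (i) and (ii), $\alpha_{s_n}$ satisfies
(\ref{eq-agree}). By lemma~\ref{lem-cont}, $y\cdot\alpha_{s_n}$ is
above a numeral for large $n$. Then $s_n$ is not bad, a contradiction.

For Spector's bar recursion, call $s$ \emph{bad} if
$\spec(p,s,\test(s))\notin\El(P\cdot s\cdot\test(s))$. Note that
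$\El(P\cdot s\cdot b)=\El(P\cdot s\cdot\tru)$ if $b\dge\tru$, and
likewise for $\fal$. By (\ref{eq-sbr}), therefore,
$\spec(p,s,b)\in\El(P\cdot s\cdot b)$ unless $b\dge\fal$ and some $s*x$
is bad. Again it suffices to show that no list is bad. A bad list $s$
has $\test(s)\dge\fal$, so it is proper, and some $s*x$ is bad.

As before we obtain a sequence $\xi_0,\xi_1,\ldots$ and bad proper
lists $s_n$. By (ii), the denotation of
$\lambda k{:}\nat.\get(a,s_n,k)$ satisfies (\ref{eq-agree}). By
lemma~\ref{lem-cont}, $y$ maps it above one fixed numeral $\nu$ for all
large $n$. If $n$ also exceeds the length of $\nu$, then by (i) and
(ii) $\test(s_n)$ is above $\tru$ or above $\dum$. This contradicts
$\test(s_n)\dge\fal$.
\end{proof}

\begin{thm}\label{theo-bar}
Let a signature be obtained by adding, in any order and at any levels,
inductive families with their recursors, coinductive families with case
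analysis and corecursors, terminating first-order systems as in
proposition~\ref{prop-fo}, modified bar recursion (\ref{eq-mbr}) and
dependent Spector bar recursion (\ref{eq-sbr}). Then every term that is
typeable in a well formed context is strongly normalising with respect
to $\beta$, $\eta$ and the rewrite rules.
\end{thm}
\begin{proof}
The empty signature is total. Each step preserves totality, by
lemma~\ref{lem-family} and propositions~\ref{prop-rec},
\ref{prop-corec}, \ref{prop-fo} and~\ref{prop-bar}. Now apply
theorem~\ref{theo-main}.
\end{proof}

We end with some remarks on the scope of these results. Axioms may be
added freely, since they can be placed in the context. The restrictions
on the left hand sides of rules cannot simply be dropped. In the
presence of an impredicative sort, normalisation is destroyed by a rule
that removes a cast between two convertible types~\cite{AbelCoquand20}.
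Such a rule is not left-linear, and our constants have no means of
comparing or inspecting types.

We have not treated nested inductive types, definitional proof
irrelevance, or the guard condition implemented in Rocq, so
theorem~\ref{theo-bar} does not cover the whole kernel of that system.
Nor have we checked the demand driven and open recursions discussed at
the end of~\cite{Berger05}. Those are given by rules of our format, and
by theorem~\ref{theo-main} a proof of their totality is all that is
needed to add them to the calculus of theorem~\ref{theo-bar}.

\end{document}
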